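\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb R^{m\times n}}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\mathcal S}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\fhom}{f_{\mathrm{hom}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}
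\DeclareMathOperator{\sgn}{sgn}
\def\phi{\varphi}
\def\rho{\varrho}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Non-convex functionals with mixed growth]
{Relaxation and homogenization of non-convex functionals with mixed linear and superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the $\Gamma$-limit, singular part included, of non-convex bulk energies whose growth is linear in some directions or regions and superlinear in others. This yields the relaxation and the stochastic homogenization of non-convex Hencky plasticity under the growth condition alone, as well as homogenization in $\BV$ for arbitrary bounded measurable exponents $p\ge 1$. The singular part is estimated without blow-up, by linearizing the energy at distant affine maps.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:intro}

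Integral functionals of measures go back to Goffman and Serrin \cite{GS} in the 1960s. If the integrand is convex, then the singular part of the measure is weighted by the recession function, whatever the growth of the integrand in the various directions. For quasi-convex integrands with linear growth in every direction, the same formula gives the relaxation in $\BV$, by the theorems of Ambrosio and Dal Maso \cite{ADM} and Fonseca and M\"uller \cite{FM}. These have been extended to other differential operators \cite{ADR,BDG,Rin} and to periodic and stochastic homogenization \cite{BFM,CDSZ,DAG}.

Much less is known about non-convex energies in which linear and superlinear growth occur together. One source of such energies is a variable exponent $p$ which attains the value $1$. Convex models of this kind were developed for image restoration \cite{EHH,HHLT}. The quasi-convex case was taken up by Bertazzoni, Harjulehto, H\"ast\"o and Zappale \cite{BHHZ}, whose paper is our starting point. They relaxed
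\begin{equation}\label{eq:model}
\int_\Omega f(\nabla u)^{p(x)}\,dx
\end{equation}
for quasi-convex $f$ of linear growth and strongly $\log$-H\"older continuous $p$.

In a composite material, however, the exponent is discontinuous and oscillates rapidly. The homogenization of such media was initiated by Zhikov in the convex case, see \cite{ZKO}. Non-convex random integrands in Musielak--Orlicz--Sobolev spaces were recently treated by Aruta, Prinari and Solombrino \cite{APS}. When $p$ reaches $1$, the limit has a singular part of an unusual type. For instance, a laminate of the phases $p=1$ and $p=2$ with normal $e_n$ has an effective integrand which grows linearly along the matrices $a\otimes e_n$ and quadratically along all others. Mixed growth in space thus turns into mixed growth in direction.

The classical example of mixed growth in direction is Hencky plasticity, where the energy grows linearly in the deviatoric strain and quadratically in the trace. Its convex theory can be found in \cite{DQ,Mora,Temam}. For non-convex periodic potentials, Jesenko and Schmidt \cite{JS} proved the upper bound and the absolutely continuous part of the lower bound. For the singular part they assumed that the potential is asymptotically convex, and they conjectured that their theorem is true more generally. Even without dependence on $x$, the relaxation results \cite[Proposition~3.15]{JS} and \cite[Theorem~1.1]{KR} require a lower bound for the integrand in terms of its recession function. The obstacle is discussed by Kosiba and Rindler \cite{KR}. Blowing up at a singular point replaces $f$ by $f(t\,\cdot)/t$ with $t\to\infty$, and the superlinear terms can then no longer be controlled.

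In this paper we prove the recession formula in a setting which covers both composites and plasticity. Let $q\in[1,\infty)$ and $L\ge1$. We consider pairs of Carath\'eodory functions $f,\phi:\R^n\times\M\to[0,\infty)$ with the following properties for all $x$, $\xi$ and $\zeta$.
\begin{itemize}
\item[(H0)] $\phi(x,\cdot)$ is convex and even, $\phi(x,0)=0$, $\phi(x,\xi)\le L$ when $|\xi|\le1$, and $\phi(x,t\xi)\le Lt^q\phi(x,\xi)$ when $t\ge1$.
\item[(H1)] $\frac1L\phi(x,\xi)-L\le f(x,\xi)\le L(1+\phi(x,\xi))$.
\item[(H2)] $f(x,\xi+s\zeta)\le f(x,\xi)+Ls\,(1+\phi(x,\xi)+\phi(x,\zeta))$ when $s\in[0,1]$.
\end{itemize}
Neither coercivity nor regularity in $x$ is assumed. Condition (H2) is the usual local Lipschitz condition. It will not be needed as a hypothesis in Theorems~\ref{thm:hencky} and~\ref{thm:orlicz}.

Let $X$ stand for either $W^{1,1}$ or $W^{1,\infty}$. Because of the Lavrentiev phenomenon, the two choices may lead to different limits. We write $X_c(A)$ for the maps in $X(A;\R^m)\cap L^q(A;\R^m)$ with compact support in the open set $A$. For a sequence of integrands $f_h$ we set
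\[
\F_h(u,A):=\int_A f_h(x,\nabla u)\,dx\quad\text{if }u\in X(A;\R^m),
\]
and $\F_h(u,A):=\infty$ otherwise. Cubes are open, with sides parallel to the axes.

\begin{definition}\label{def:affine}
The sequence $(f_h)$ has the \emph{affine limit} $\bar f:\M\to[0,\infty)$ if, for every $\xi$ and every cube $T$,
\[
\liminf_{h\to\infty}\int_T f_h(x,\xi+\nabla w_h)\,dx\ge \bar f(\xi)\,|T|
\quad\text{whenever } w_h\in X_c(T),
\]
and the integrals converge to $\bar f(\xi)|T|$ for some $w_h\in X_c(T)$ with $w_h\to0$ in $L^q$.
\end{definition}

Let $Z$ be the subspace of directions along which $\bar f$ is constant, $P$ the orthogonal projection onto $Z^\perp$ and $\D u:=P\,Du$. Thus $\D u=Du$ for coercive integrands, whereas in plasticity $\D u$ is the symmetric gradient. If $\D u$ is a finite measure in $\Omega$, we decompose it as $\D^au\,dx+\D^su$ and define, for Borel sets $B\subset\Omega$,
\begin{equation}\label{eq:G}
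\G(u,B):=\int_B\bar f(\D^au)\,dx+\int_B\bar f^\infty\Big(\frac{d\D^su}{d|\D^su|}\Big)\,d|\D^su|,
\qquad
\bar f^\infty(\xi):=\limsup_{t\to\infty}\frac{\bar f(t\xi)}t .
\end{equation}
Otherwise $\G(u,\Omega):=\infty$. The recession function may take the value $\infty$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz open set. Suppose that the pairs $(f_h,\phi_h)$ satisfy {\rm(H0)--(H2)} with the same $q$ and $L$, and that $(f_h)$ has the affine limit $\bar f$. Assume also one of the following conditions.
\begin{itemize}
\item[(a)] $q\le2$.
\item[(b)] $\phi_h(x,\xi)\ge\frac1L|\xi|-L$, and $\phi_h(x,\Theta\xi)\le L\phi_h(x,\xi)$ for every $\Theta\in\R^{m\times m}$ of operator norm at most $1$.
\item[(c)] For all $s,\epsilon\in(0,1)$ there is $C$ such that $f_h(x,s\xi)\le(s+\epsilon)f_h(x,\xi)+C$ for all $h$, $x$ and $\xi$.
\end{itemize}
Then $\F_h(\cdot,\Omega)$ $\Gamma$-converges to $\G(\cdot,\Omega)$ in $L^q(\Omega;\R^m)$. In case {\rm(b)} it also $\Gamma$-converges to $\G(\cdot,\Omega)$ in $L^1(\Omega;\R^m)$.
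\end{theorem}

\begin{remark}
Case (a) allows arbitrary anisotropy. Case (b) contains isotropic and orthotropic growth with any bounded exponents. Case (c) contains sums of powers $g_i(x,\xi)^{p_i(x)}$, $p_i\ge1$, of non-negative positively $1$-homogeneous functions. For the convergence in $L^q$, these conditions enter only in the lower bound for the singular part. We do not know whether that bound holds for $q>2$ in the absence of both (b) and (c).
\end{remark}

Affine limits exist in the standard situations. We call $f=f(\omega,y,\xi)\ge0$ a \emph{stationary integrand} if it is jointly measurable, continuous in $\xi$, and $f(\omega,y+k,\xi)=f(\mathsf T_k\omega,y,\xi)$ for $k\in\mathbb Z^n$, where $(\mathsf T_k)$ is an ergodic measure preserving action on a complete probability space. Periodic integrands correspond to a one-point space. With $Q:=(0,1)^n$, let
\begin{equation}\label{eq:fhom}
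\fhom(\xi):=\inf_{k\in\mathbb N}\frac1{k^n}\,\mathbb E\Big[\inf_{w\in X_c(kQ)}\int_{kQ}f(\cdot,y,\xi+\nabla w)\,dy\Big].
\end{equation}
Under (H0)--(H2) this is almost surely the affine limit of $f(\omega,x/\epsilon,\xi)$, see Lemma~\ref{lem:ergodic}. If $f$ and $\phi$ depend only on $\xi$, then $\fhom$ is the quasi-convex envelope $\mathcal Qf$ and Theorem~\ref{thm:main} is a relaxation theorem.

Our first application removes the additional hypotheses of \cite[Theorem~1.1]{JS} and \cite[Theorem~1.1]{KR}, and extends both to random media. We write $Eu=e(u)\,dx+E^su$ for the symmetric gradient of $u\in\BD(\Omega)$, and
\[
U(\Omega):=\{u\in\BD(\Omega)\mid \Div u\in L^2(\Omega)\},\qquad LU(\Omega):=\{u\in U(\Omega)\mid E^su=0\}.
\]

\begin{theorem}\label{thm:hencky}
Let $m=n\ge2$ and let $\Omega$ be a bounded Lipschitz open set. Let $f$ be a stationary integrand which depends only on the symmetric part of $\xi$ and satisfies, for symmetric $\xi$,
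\[
\tfrac1L\big(|\dev\xi|+(\tr\xi)^2\big)-L\le f(\omega,y,\xi)\le L\big(1+|\dev\xi|+(\tr\xi)^2\big).
\]
Define $\fhom$ by \eqref{eq:fhom} with test functions in $C_c^\infty(kQ;\R^n)$. Then, almost surely, the functionals equal to $\int_\Omega f(\omega,\frac x\epsilon,e(u))\,dx$ on $LU(\Omega)$ and to $\infty$ elsewhere $\Gamma$-converge in $L^1(\Omega;\R^n)$, as $\epsilon\to0$, to the functional equal to
\[
\int_\Omega\fhom(e(u))\,dx+\int_\Omega\fhom^\infty\Big(\frac{dE^su}{d|E^su|}\Big)\,d|E^su|
\]
on $U(\Omega)$ and to $\infty$ elsewhere.
\end{theorem}

The second application concerns generalized Orlicz growth. In the terminology of \cite{HH} we assume (A0) and (aDec), but neither (A1) nor (aInc). The model is $\phi=t^{p(\omega,y)}$ with any measurable exponent $1\le p\le q$.

\begin{theorem}\label{thm:orlicz}
Let $\Omega$ be a bounded Lipschitz open set. Let $\phi(\omega,y,t)\ge0$ be measurable in $y$ and convex in $t\ge0$, with $\phi(\omega,y,0)=0$, $\frac1L\le\phi(\omega,y,1)\le L$ and $\phi(\omega,y,st)\le Ls^q\phi(\omega,y,t)$ for $s\ge1$. Let $f$ be a stationary integrand with
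\[
\tfrac1L\phi(\omega,y,|\xi|)-L\le f(\omega,y,\xi)\le L\big(1+\phi(\omega,y,|\xi|)\big).
\]
Then, almost surely, the functionals equal to $\int_\Omega f(\omega,\frac x\epsilon,\nabla u)\,dx$ on $X(\Omega;\R^m)$ and to $\infty$ elsewhere $\Gamma$-converge in $L^1(\Omega;\R^m)$, as $\epsilon\to0$, to the functional equal to
\[
\int_\Omega\fhom(\nabla u)\,dx+\int_\Omega\fhom^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|
\]
on $\BV(\Omega;\R^m)$ and to $\infty$ elsewhere.
\end{theorem}

Finally, Corollary~\ref{cor:px} extends the relaxation of \eqref{eq:model} from \cite{BHHZ} to integrands $f$ of mixed growth.

Let us describe the proof. The localization method \cite{DM} shows that a limit of $\F_h$ is a measure with density $\bar f(\D^au)$ and an unknown singular part $\Sg(u,\cdot)$. Since affine maps are minimizers,
\[
\Sg(z,\Omega)\ge\int_\Omega \bar f(\xi)-\bar f(\xi+\D^az)\,dx
\]
for compactly supported $z$ and \emph{every} matrix $\xi$ (Proposition~\ref{prop:structure}). The left-hand side does not depend on $\xi$. We average over $\xi$ in a large ellipsoid adapted to the growth of $\bar f$, centered on a given ray, and expand to first order. As $\int\D^az\,dx=-\D^sz(\Omega)$, the linear term produces the recession function (Proposition~\ref{prop:linear}). It remains to choose $z$, with prescribed singular part, so that the remainder is small, and this is where (a), (b) or (c) is used. Obtaining a linear functional by moving the base point along a ray is reminiscent of the convexity theorem of Kirchheim and Kristensen \cite{KK}, but no homogeneity is needed here. In cases (a) and (c) we use neither blow-up nor the structure theorems of Alberti \cite{Alb} and De Philippis and Rindler \cite{DPR}.

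Section~\ref{sect:prelim} contains background material. In Section~\ref{sect:BV} we study the domain of $\G$ and prove the upper bound. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and its applications in Section~\ref{sect:appl}.

\section{Preliminaries}\label{sect:prelim}

We usually omit the target from the notation of function spaces. The standard mollifier is denoted by $\eta_\delta$, and $\ell_\xi(x):=\xi x$. Constants $c$ may depend on the integrands and the dimensions, but never on $h$.

\subsection*{Convex growth}
By (H0), $\phi(x,\xi+\zeta)\le c\,(\phi(x,\xi)+\phi(x,\zeta))$ and $\phi(x,\xi)\le L^2(|\xi|+|\xi|^q)$. Together with (H1) and (H2) we obtain, for $s\in(0,1]$,
\begin{align}
f(x,\xi+s\zeta)&\le(1+cs)f(x,\xi)+cs\,(1+f(x,\zeta)),\label{eq:tri1}\\
f(x,\xi+\zeta)&\le(1+cs)f(x,\xi)+cs+cs^{1-q}\phi(x,\zeta).\label{eq:tri2}
\end{align}

Suppose that $\psi$ satisfies (H0) and is independent of $x$, and let $A$ be a bounded open set. We denote by $L^\psi(A)$ the vector space of $G\in L^1(A;\M)$ with $\int_A\psi(G)\,dx<\infty$. We say that $G_j\to G$ in $L^\psi(A)$ if $\int_A\psi(G_j-G)\,dx\to0$; in this case $\psi(G_j)$ is equi-integrable. Bounded functions are dense by dominated convergence. Hence Jensen's inequality and the corresponding facts in $L^q$ show that step functions are dense, and that mollifications with any smooth compactly supported probability kernel converge in $L^\psi(A)$.

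From now until the end of Section~\ref{sect:proof}, the pairs $(f_h,\phi_h)$ satisfy (H0)--(H2) with the same $q$ and $L$. The function $\phi^+(\xi):=\sup_{h,x}\phi_h(x,\xi)$ then satisfies (H0).

\subsection*{Admissible exponents}
In plasticity, sequences of bounded energy need not converge in $L^2$. Following \cite{JS}, we will correct cut-offs with the Bogovski\u\i\ operator. The next definition lets us treat this case together with the others.

\begin{definition}\label{def:adm}
An exponent $r\in[1,q]$ is \emph{admissible} if the following holds for every compact set $K$ and bounded open set $U\supset K$. To each $G\in L^r(\R^n;\M)$ vanishing outside $K$ one can assign a map $b[G]\in X(U)\cap L^r(U)$ with compact support in $U$, in such a way that $G+\nabla b[G]\in L^{\phi^+}(U)$ and
\[
b[G]\to0\ \text{ in }L^r(U),\qquad G+\nabla b[G]\to0\ \text{ in }L^{\phi^+}(U)\qquad\text{as }\|G\|_r\to0 .
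\]
\end{definition}

The exponent $r=q$ is admissible, with $b[G]=0$. We fix an admissible $r$, with $r=q$ in case (b), and \emph{replace $L^q$ by $L^r$ in the definitions of $X_c$ and of the affine limit}. We assume that $(f_h)$ has the affine limit $\bar f$ and prove $\Gamma$-convergence in $L^r$.

\subsection*{The affine limit}
Define
\[
\bar\phi(\xi):=\inf\Big\{\limsup_{h\to\infty}\int_Q\phi_h(x,\xi+\nabla w_h)\,dx\,\Big|\,w_h\in X_c(Q),\ w_h\to0\text{ in }L^r\Big\}.
\]

\begin{lemma}\label{lem:limit}
We have $\bar\phi\le\phi^+$, and $(\bar f,\bar\phi)$ satisfies {\rm(H0)--(H2)} with the same $q$ and a larger $L$. If {\rm(b)} holds, then it holds for $\bar\phi$.
\end{lemma}
\begin{proof}
The first claim follows with $w_h=0$. By Definition~\ref{def:affine}, the formula above with $f_h$ in place of $\phi_h$ gives $\bar f$. If $(w_h)$ and $(w_h')$ compete for $\xi$ and $\zeta$, then we use $(sw_h+tw_h')$ for $s\xi+t\zeta$ and $(\Theta w_h)$ for $\Theta\xi$. In this way (H0), (H1), \eqref{eq:tri1} and the second inequality of (b) pass to the limit. Now (H2) follows from (H1) and \eqref{eq:tri1}, and $\bar f$ is continuous by \eqref{eq:tri2}. The first inequality of (b) is preserved because $\int_Q|\xi+\nabla w_h|\,dx\ge|\xi|$.
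\end{proof}

Our hypotheses are inherited by subsequences. When passing to one, we keep $\phi^+$ and $\bar\phi$ unchanged.

\begin{lemma}\label{lem:corrector}
Let $A$ be a bounded open set, $G_h\to G$ in $L^{\phi^+}(A)$ and $0\le\theta\in C(\overline A)$. There exist $w_h\in X_c(A)$ with $w_h\to0$ in $L^r$ and
\[
\limsup_{h\to\infty}\int_A\theta\,f_h(x,G_h+\nabla w_h)\,dx\le\int_A\theta\,\bar f(G)\,dx .
\]
\end{lemma}
\begin{proof}
Let $s\in(0,1)$. Choose finitely many disjoint cubes $T_i\subset A$ and a function $G'=\sum_i\xi_i\chi_{T_i}$ such that $|A\setminus\bigcup T_i|\le s$, the oscillation of $\theta$ on each $T_i$ is at most $s$, and $\int_A\phi^+(G-G')\,dx\le s^q$. In $T_i$ let $w_h$ be the optimal sequence for $\xi_i$ from Definition~\ref{def:affine}, and set $w_h=0$ elsewhere. We apply \eqref{eq:tri2} first to $f_h$ and then to $\bar f$:
\[
\limsup_{h\to\infty}\int_A\theta f_h(x,G_h+\nabla w_h)\,dx\le\int_A\theta\bar f(G')\,dx+Cs\le\int_A\theta\bar f(G)\,dx+C's .
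\]
The constants are independent of $s$, so a diagonal argument concludes the proof.
\end{proof}

\subsection*{Functions of measures}
We use two standard results. Suppose that finite vector measures $\mu_j$ converge weakly* to $\mu$ in an open set $A$. If $g\ge0$ is convex and finite, then the functional $\int_Ag(\mu^a)\,dx+\int_Ag^\infty(\frac{d\mu^s}{d|\mu^s|})\,d|\mu^s|$ is lower semicontinuous along $(\mu_j)$ \cite[Theorem~2.34]{AFP}. If $|\mu_j|(A)\to|\mu|(A)$, then $\int_Ag(\frac{d\mu_j}{d|\mu_j|})\,d|\mu_j|\to\int_Ag(\frac{d\mu}{d|\mu|})\,d|\mu|$ for every continuous $g$ on the unit sphere, by Reshetnyak's theorem \cite[Theorem~2.39]{AFP}.

For $u\in\BV$ we follow the notation of \cite{AFP}: $S_u$ is the approximate discontinuity set, $\tilde u$ the approximate limit outside $S_u$, and $J_u$ the jump set, with traces $u^\pm$ and $[u]:=u^+-u^-$. The jump and Cantor parts $D^ju$ and $D^cu$ are the restrictions of $D^su$ to $J_u$ and $\Omega\setminus S_u$, and their sum is $D^su$.

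\section{BV-type spaces}\label{sect:BV}

By (H0), the set $\{\bar\phi=0\}$ is a subspace along which $\bar\phi$ is constant. By \eqref{eq:tri2} with $s\to0$, so is $\bar f$. Conversely, if $\bar f$ is bounded on $\R\zeta$, then $\bar\phi(\zeta)=0$ by (H1) and convexity. Thus $Z=\{\bar\phi=0\}$. We set
\[
\psi(\xi):=\bar\phi(\xi)+|P\xi|\qquad\text{and}\qquad V:=\{v\in Z^\perp\mid\psi^\infty(v)<\infty\}.
\]
The function $\psi$ satisfies (H0). Since $\bar\phi$ is convex and positive on $Z^\perp\setminus\{0\}$, we have $|P\xi|\le\epsilon+c_\epsilon\bar\phi(\xi)$ for every $\epsilon>0$. Hence $1+\psi$ is comparable to $1+\bar f$, and convergence in $L^{\phi^+}$ implies convergence in $L^\psi$.

The set $V$ is a subspace and consists of the directions of linear growth. Using (H2) with $\zeta=v/s$ and $s\to0$ for the second inequality, we find that
\begin{equation}\label{eq:V}
\psi(v)\le c|v|\quad\text{and}\quad|\bar f(\xi+v)-\bar f(\xi)|\le c|v|\qquad\text{for }v\in V .
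\end{equation}
So $\bar f^\infty$ is Lipschitz and positively $1$-homogeneous on $V$, and it is infinite on $Z^\perp\setminus V$. By \eqref{eq:V} and compactness of the unit sphere, $\bar f(v)\le\bar f^\infty(v)+\epsilon|v|+c_\epsilon$ on $V$. Combining this with \eqref{eq:tri2}, we obtain for every $\epsilon>0$ that
\begin{equation}\label{eq:rec}
\bar f(\xi+v)\le\bar f^\infty(v)+\epsilon|v|+c_\epsilon(1+\psi(\xi))\qquad\text{for }\xi\in\M,\ v\in V .
\end{equation}

\begin{definition}
The space $\BV^\psi(A)$ consists of those $u\in L^r(A;\R^m)$ for which $\D u$ is a finite measure in $A$, $\D^au\in L^\psi(A)$ and $\D^su$ takes values in $V$. For Borel sets $B\subset A$ we write
\[
\rho(u,B):=\int_B\psi(\D^au)\,dx+|\D^su|(B).
\]
\end{definition}

This is a vector space. It is exactly the subset of $L^r(A)$ where $\G(\cdot,A)$ is finite, and on it $\G(u,B)\le c\,(|B|+\rho(u,B))$. We denote by $\F'(\cdot,A)$ and $\F''(\cdot,A)$ the lower and upper $\Gamma$-limits of $\F_h(\cdot,A)$ in $L^r(A)$. Both are lower semicontinuous in $L^r$ and increasing in $A$.

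\begin{proposition}\label{prop:upper}
If $A$ is a bounded Lipschitz open set and $u\in\BV^\psi(A)$, then $\F''(u,A)\le\G(u,A)$.
\end{proposition}
\begin{proof}
By the cone property of $A$, there are finitely many $\theta_i\in C_c^\infty(\R^n;[0,1])$ with $\sum\theta_i=1$ near $\overline A$, and smooth compactly supported probability kernels $\eta^i$, such that $x-\delta\supp\eta^i\subset A$ for all $x\in A\cap\supp\theta_i$ and all small $\delta$. We extend $u$ and $\D u$ by zero and set
\[
G_\delta:=\chi_A\sum_i(u*\eta^i_\delta)\otimes\nabla\theta_i,\qquad u_\delta:=\sum_i\theta_i\,(u*\eta^i_\delta)+b[G_\delta],
\]
where $b$ refers to $K=\overline A$ and a large ball. Since $\sum\nabla\theta_i=0$ in $A$, we have $G_\delta\to0$ in $L^r$. Hence $u_\delta\to u$ in $L^r(A)$. Moreover, $u_\delta\in X(A)$ and $\nabla u_\delta\in L^{\phi^+}(A)$, so Lemma~\ref{lem:corrector} gives $\F''(u_\delta,A)\le\int_A\bar f(\nabla u_\delta)\,dx$.

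In $A$ we have $P\nabla u_\delta=\alpha_\delta+v_\delta$, where
\begin{equation}\label{eq:split}
\alpha_\delta:=\sum_i\theta_i\,(\D^au*\eta^i_\delta)+P(G_\delta+\nabla b[G_\delta]),\qquad v_\delta:=\sum_i\theta_i\,(\D^su*\eta^i_\delta).
\end{equation}
Here $\alpha_\delta\to\D^au$ in $L^\psi(A)$. The function $v_\delta$ takes values in $V$ and tends to zero almost everywhere, because $\D^su$ is singular. Furthermore, $v_\delta\,dx\to\D^su$ weakly* in $A$, and $\limsup\int_A|v_\delta|\,dx\le|\D^su|(A)$ by Fubini's theorem. By Reshetnyak's theorem, $\int_A\bar f^\infty(v_\delta)\,dx$ converges to the singular term of $\G(u,A)$.

Let $E_\delta:=A\cap\{|v_\delta|>1\}$, so that $|E_\delta|\to0$. We use \eqref{eq:rec} in $E_\delta$ and \eqref{eq:V} outside it:
\[
\int_A\bar f(\nabla u_\delta)\,dx\le\int_A\bar f(\alpha_\delta)+\bar f^\infty(v_\delta)+\epsilon|v_\delta|\,dx
+c_\epsilon\int_{E_\delta}1+\psi(\alpha_\delta)\,dx+c\int_{A\setminus E_\delta}|v_\delta|\,dx .
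\]
The last two integrals tend to zero, by equi-integrability and bounded convergence. Therefore $\limsup\F''(u_\delta,A)\le\G(u,A)+\epsilon|\D^su|(A)$, and the claim follows from the lower semicontinuity of $\F''$.
\end{proof}

Next we show that $\BV^\psi$ contains every limit of maps with bounded energy.

\begin{proposition}\label{prop:domain}
If $u_h\to u$ in $L^r(\Omega)$ and $\sup_h\F_h(u_h,\Omega)<\infty$, then $u\in\BV^\psi(\Omega)$.
\end{proposition}
\begin{proof}
We may assume that $(1+f_h(x,\nabla u_h))\,dx$ converges weakly* to a finite measure $\mu$ in $\Omega$. Let $T\Subset\Omega$ be a cube and $\theta\in C_c^\infty(T;[0,1])$. With $K=\supp\theta$ and $U=T$ in Definition~\ref{def:adm}, put $b_\infty:=b[u\otimes\nabla\theta]$ and $b_h:=b_\infty+b[(u_h-u)\otimes\nabla\theta]$. Then
\[
G_h:=u_h\otimes\nabla\theta+\nabla b_h\to G:=u\otimes\nabla\theta+\nabla b_\infty\quad\text{in }L^{\phi^+}(T).
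\]
Fix $\xi$ and $s\in(0,1)$. Let $w_h$ be given by Lemma~\ref{lem:corrector} for the fields $\xi+sG_h$ and the weight $1+cs\theta$, with $c$ from \eqref{eq:tri1}. The map $w_h+s(\theta u_h+b_h)\in X_c(T)$ has gradient $\nabla w_h+sG_h+s\theta\nabla u_h$. By Definition~\ref{def:affine} and \eqref{eq:tri1} with the parameter $s\theta(x)$,
\[
\bar f(\xi)|T|\le\int_T(1+cs\theta)\,\bar f(\xi+sG)\,dx+cs\int_T\theta\,d\mu .
\]
Averaging in $\xi$, we get the same inequality for a fixed mollification $g$ of $\bar f$. The function $g$ is smooth and satisfies (H1) and (H2) with $\bar\phi$. We subtract $g(\xi)|T|$, divide by $s$ and let $s\to0$, using (H2) to obtain an integrable majorant. Since $\int\nabla b_\infty\,dx=0$,
\[
-Dg(\xi)\cdot\int_\Omega u\otimes\nabla\theta\,dx\le c\,g(\xi)\int_\Omega\theta\,dx+c\int_\Omega\theta\,d\mu .
\]

Let $A\Subset\Omega$ be open, $\delta$ small, $x\in A$ and $u_\delta:=u*\eta_\delta$. Taking for $\theta$ a multiple of $\eta_\delta(x-\cdot)$, we find that
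\[
Dg(\xi)\cdot\nabla u_\delta(x)\le c\,g(\xi)+c\,(\mu*\eta_\delta)(x)\qquad\text{for every }\xi .
\]
Gr\"onwall's inequality for $t\mapsto g(t\nabla u_\delta(x))$ on $[0,1]$ gives $g(\nabla u_\delta)\le c\,(1+\mu*\eta_\delta)$ in $A$. Hence $\int_A\psi(\nabla u_\delta)\,dx\le c\,(|\Omega|+\mu(\Omega))$, with $c$ independent of $A$ and $\delta$. As $\psi(\xi)\ge|P\xi|$, it follows that $\D u$ is a finite measure in $\Omega$. The lower semicontinuity of convex functionals of measures now shows that $u\in\BV^\psi(\Omega)$.
\end{proof}

\section{Proof of main result}\label{sect:proof}

We begin with De Giorgi's slicing argument, cf.\ \cite[Chapters~18 and~19]{DM}.

\begin{lemma}\label{lem:glue}
Let $A'\Subset A\subset\Omega$ and $B\subset\Omega$ be open and $\epsilon>0$. Suppose that $u_h\to u$ in $L^r(A)$, $v_h\to u$ in $L^r(B)$ and that $\F_h(u_h,A)+\F_h(v_h,B)$ is bounded. Then there exist $w_h\to u$ in $L^r(A'\cup B)$ such that $w_h=v_h$ in $B\setminus A$ and, for large $h$,
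\[
\F_h(w_h,A'\cup B)\le\F_h(u_h,A)+\F_h(v_h,B)+\epsilon .
\]
\end{lemma}
\begin{proof}
Choose open sets $A'=A_0\Subset A_1\Subset\dots\Subset A_N\Subset A$ and functions $\theta_i\in C_c^\infty(A_i;[0,1])$ equal to $1$ near $\overline{A_{i-1}}$. Put $U_i:=A_i\setminus\overline{A_{i-1}}$,
\[
G^i_h:=\chi_B\,(u_h-v_h)\otimes\nabla\theta_i\quad\text{and}\quad w^i_h:=\theta_iu_h+(1-\theta_i)v_h+b[G^i_h],
\]
where $b[G_h^i]$ is supported in $U_i$. Then $w_h^i\in X(A'\cup B)$ and $w^i_h\to u$ in $L^r$. By (H0) and (H1), the difference $\F_h(w^i_h,A'\cup B)-\F_h(u_h,A)-\F_h(v_h,B)$ is at most
\[
c\int_{U_i\cap B}1+f_h(x,\nabla u_h)+f_h(x,\nabla v_h)\,dx+c\int_{U_i}\phi^+(G^i_h+\nabla b[G^i_h])\,dx .
\]
The second integral tends to zero. The sets $U_i$ are disjoint, so for some $i=i(h)$ the first one is at most $C/N$, with $C$ independent of $h$ and $N$. We take $N$ large.
\end{proof}

By compactness of $\Gamma$-convergence in separable metric spaces \cite[Theorem~8.5]{DM}, every subsequence has a further subsequence along which $\F'(\cdot,A)=\F''(\cdot,A)$ for all finite unions $A\Subset\Omega$ of balls with rational centers and radii. We work with such a subsequence and define, for open $A\subset\Omega$,
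\[
\F(u,A):=\sup_{A'\Subset A}\F'(u,A')=\sup_{A'\Subset A}\F''(u,A').
\]
The functional $\F(\cdot,A)$ is lower semicontinuous in $L^r$. Let $\BV^\psi_c$ be the set of maps in $\BV^\psi(\Omega)$ which have compact support in some cube $T\Subset\Omega$.

\begin{proposition}\label{prop:structure}
For $u\in\BV^\psi(\Omega)$, the set function $\F(u,\cdot)$ extends to a finite Borel measure with $\F(u,\cdot)\le\G(u,\cdot)$ and
\[
\F(u,B)=\int_B\bar f(\D^au)\,dx+\Sg(u,B),
\]
where $\Sg(u,\cdot)$ is non-negative and absolutely continuous with respect to $|\D^su|$. Moreover,
\begin{equation}\label{eq:lip}
|\Sg(u,B)-\Sg(v,B)|\le c\,|\D^su-\D^sv|(B)
\end{equation}
for $u,v\in\BV^\psi(\Omega)$ and Borel sets $B\subset\Omega$, and
\begin{equation}\label{eq:key}
\Sg(z,\Omega)+\int_\Omega\bar f(\xi+\D^az)-\bar f(\xi)\,dx\ge0
\end{equation}
for $z\in\BV^\psi_c$ and $\xi\in\M$.
\end{proposition}
\begin{proof}
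The set function $\F(u,\cdot)$ is increasing and inner regular. It is superadditive on disjoint sets because $\F'$ is. Lemma~\ref{lem:glue} gives $\F''(u,A'\cup B)\le\F''(u,A)+\F''(u,B)$ for $A'\Subset A$, so it is subadditive. By the De Giorgi--Letta criterion \cite[Theorem~1.53]{AFP} it extends to a Borel measure. Every $A'\Subset A$ lies in a smooth open subset of $A$, and so $\F(u,\cdot)\le\G(u,\cdot)$ by Proposition~\ref{prop:upper}.

Let $z\in\BV^\psi(\Omega)$ have compact support in the cube $T\Subset\Omega$. We claim that
\begin{equation}\label{eq:min}
\F(\ell_\xi+z,T)\ge\bar f(\xi)\,|T| .
\end{equation}
Choose a compact set $K\supset\supp z$ with $|T\setminus K|<\epsilon$ and open sets $K\subset A'\Subset A\Subset T$. Apply Lemma~\ref{lem:glue} to a recovery sequence for $\F''(\ell_\xi+z,A)$ and to $v_h=\ell_\xi$ in $B=T\setminus K$. Then $w_h-\ell_\xi\in X_c(T)$, and Definition~\ref{def:affine} gives $\bar f(\xi)|T|\le\F''(\ell_\xi+z,A)+c_\xi\epsilon$. This proves \eqref{eq:min}.

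Write $v=u+s\frac{v-u}s$. Adding recovery sequences and using \eqref{eq:tri1}, we obtain
\begin{equation}\label{eq:triF}
\F(v,B)\le(1+cs)\F(u,B)+cs|B|+cs\,\G\big(\tfrac{v-u}s,B\big)
\end{equation}
for open sets $B$, and then for Borel sets by outer regularity. Let $\Sg(u,\cdot)$ be the singular part of $\F(u,\cdot)$ and $F_u$ the density of its absolutely continuous part. If $|B|=0$, then the last term in \eqref{eq:triF} is at most $c|\D^su-\D^sv|(B)$, and \eqref{eq:lip} follows as $s\to0$.

Next we take $v=\ell_\xi$ in \eqref{eq:triF}, use \eqref{eq:min} with $z=0$ and differentiate. For almost every $x$ and all rational $\xi$ and $s\in(0,1)$,
\[
\bar f(\xi)\le(1+cs)F_u(x)+cs+cs\,\bar f\Big(\frac{\xi-\D^au(x)}s\Big).
\]
Letting $\xi\to\D^au(x)$ and then $s\to0$, we find that $F_u\ge\bar f(\D^au)$. The opposite inequality follows from $\F\le\G$. Finally, $\Sg(\ell_\xi+z,\cdot)=\Sg(z,\cdot)$ by \eqref{eq:lip}, so \eqref{eq:min} is the same as \eqref{eq:key}.
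\end{proof}

To linearize \eqref{eq:key} we need norms adapted to the growth of $\bar f$. For $\tau>0$ let $\|\cdot\|_\tau$ be the norm on $Z^\perp$ with unit ball $\{\psi\le\tau\}$, and set
\[
R_\tau(\zeta):=\begin{cases}\tau\|\zeta\|_\tau^2,&\text{if }\|\zeta\|_\tau\le1,\\ \psi(\zeta),&\text{if }\|\zeta\|_\tau>1.\end{cases}
\]

\begin{lemma}\label{lem:R}
Let $\zeta,\zeta'\in Z^\perp$, $v\in V$ and $\epsilon\in(0,1)$. With $c$ independent of $\tau$ and $\epsilon$:
\begin{enumerate}
\item $\tau\|\zeta\|_\tau\le\psi(\zeta)$ if $\|\zeta\|_\tau\ge1$, and $\tau\|\zeta\|_\tau^q\le c\psi(\zeta)$ if $\|\zeta\|_\tau\le1$;
\item $\tau\|v\|_\tau\le c|v|$ and $R_\tau(v)\le c\min\{|v|,|v|^2/\tau\}$;
\item $R_\tau(\zeta)\le\epsilon^2\tau+c\epsilon^{-q}\psi(\zeta)$;
\item $R_\tau(\zeta+\zeta')\le c\,(R_\tau(\zeta)+R_\tau(\zeta'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\zeta\ne0$ we have $\psi(\zeta/\|\zeta\|_\tau)=\tau$. With (H0) this gives (1), and with \eqref{eq:V} the first part of (2). The second part of (2) follows from the first if $\|v\|_\tau\le1$; otherwise $\tau\le R_\tau(v)=\psi(v)\le c|v|$. In (3) only the range $\epsilon\le\|\zeta\|_\tau\le1$ needs attention, and there $R_\tau(\zeta)\le\tau\le c\epsilon^{-q}\psi(\zeta)$ by (1). Claim (4) is clear if both norms are at most $\frac12$. Otherwise $R_\tau(\zeta)+R_\tau(\zeta')\ge\tau/4$, and we use $|R_\tau-\psi|\le\tau$ together with $\psi(\zeta+\zeta')\le c(\psi(\zeta)+\psi(\zeta'))$.
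\end{proof}

The following estimate is the central step. It does not use (a), (b) or (c).

\begin{proposition}\label{prop:linear}
Let $\xi_0\in V$, $|\xi_0|=1$ and $\lambda<\bar f^\infty(\xi_0)$. There exist a constant $C$, numbers $\tau_k\to\infty$ and linear functionals $\sigma_k\to\sigma$ on $V$ such that $\sigma(\xi_0)\ge\lambda$ and
\begin{equation}\label{eq:linear}
\Sg(z,\Omega)\ge\sigma_k\big(\D^sz(\Omega)\big)-C\int_\Omega R_{\tau_k}(\D^az)\,dx
\end{equation}
for all $k$ and all $z\in\BV^\psi_c$.
\end{proposition}
\begin{proof}
Choose $1\le t_k\to\infty$ with $\bar f(t_k\xi_0)/t_k\to\bar f^\infty(\xi_0)$, and put $\tau_k:=\beta t_k$, where $\beta\in(0,1)$ will be fixed shortly. We abbreviate $\|\cdot\|_k:=\|\cdot\|_{\tau_k}$ and $d:=\dim Z^\perp$. By John's ellipsoid theorem there are linear isomorphisms $J_k:\R^d\to Z^\perp$ with $|y|/\sqrt d\le\|J_ky\|_k\le|y|$. Fix a smooth probability density $\kappa$ supported in the unit ball of $\R^d$ and define
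\[
g_k(\xi):=\int_{\R^d}\bar f(\xi+J_ky)\,\kappa(y)\,dy,\qquad\xi\in Z^\perp .
\]
Note that $\psi(J_ky)\le\tau_k$ in the support of $\kappa$. By (H1) and \eqref{eq:tri2},
\[
g_k(0)\le c\,(1+\beta t_k)\quad\text{and}\quad\bar f(t_k\xi_0)\le(1+cs)\,g_k(t_k\xi_0)+cs+cs^{1-q}\beta t_k .
\]
We fix first $s$ and then $\beta$ so small that $g_k(t_k\xi_0)-g_k(0)\ge\lambda t_k$ for all large $k$, and discard the other indices. By the mean value theorem there is a point $\xi_k$ on the segment from $0$ to $t_k\xi_0$ with $Dg_k(\xi_k)\xi_0\ge\lambda$. Let $\sigma_k$ be the restriction of $Dg_k(\xi_k)$ to $V$.

Since $\psi(\xi_k)\le ct_k$, we have
\begin{equation}\label{eq:gk}
0\le\bar f(\xi_k+\zeta+J_ky)\le c\,(t_k+\psi(\zeta))\qquad\text{for }|y|\le1 .
\end{equation}
Moving the derivatives onto $\kappa$, we conclude that
\begin{equation}\label{eq:Dgk}
|Dg_k(\xi)\zeta|\le ct_k\|\zeta\|_k\quad\text{and}\quad|D^2g_k(\xi)(\zeta,\zeta)|\le ct_k\|\zeta\|_k^2
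\end{equation}
for all $\zeta\in Z^\perp$ whenever $\|\xi-\xi_k\|_k\le1$. By Lemma~\ref{lem:R}(2), $|\sigma_k(v)|\le\frac c\beta|v|$. Hence a subsequence of $(\sigma_k)$ converges to some $\sigma$, and $\sigma(\xi_0)\ge\lambda$. Furthermore,
\begin{equation}\label{eq:taylor}
g_k(\xi_k+\zeta)-g_k(\xi_k)\le Dg_k(\xi_k)\zeta+\tfrac c\beta R_{\tau_k}(\zeta)\qquad\text{for all }\zeta\in Z^\perp .
\end{equation}
For $\|\zeta\|_k\le1$ this is Taylor's formula with \eqref{eq:Dgk}. For $\|\zeta\|_k>1$ it follows from \eqref{eq:gk} and \eqref{eq:Dgk}, because then $t_k\le t_k\|\zeta\|_k\le\psi(\zeta)/\beta$ by Lemma~\ref{lem:R}(1).

We now integrate \eqref{eq:key}, with $\xi=\xi_k+J_ky$, against $\kappa(y)\,dy$ and apply \eqref{eq:taylor}:
\[
0\le\Sg(z,\Omega)+Dg_k(\xi_k)\int_\Omega\D^az\,dx+\frac c\beta\int_\Omega R_{\tau_k}(\D^az)\,dx .
\]
Since $z$ has compact support, $\int_\Omega\D^az\,dx=-\D^sz(\Omega)\in V$. This gives \eqref{eq:linear}.
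\end{proof}

In the next three lemmas $\sigma$, $\sigma_k$ and $\tau_k$ are as in Proposition~\ref{prop:linear}. Our goal is the inequality
\begin{equation}\label{eq:goal}
\Sg(u,B)\ge\sigma\big(\D^su(B)\big)\qquad\text{for all }u\in\BV^\psi(\Omega)\text{ and Borel sets }B\subset\Omega .
\end{equation}
By additivity and inner regularity it suffices to consider \emph{small} compact sets $K$, by which we mean those contained in a cube $T\Subset\Omega$. Given such a set, choose $\theta_j\in C_c^\infty(T;[0,1])$ converging pointwise to $\chi_K$, and put
\begin{equation}\label{eq:cut}
z_j:=\theta_ju+b[u\otimes\nabla\theta_j],
\end{equation}
with $b$ supported in $T$. Then $z_j\in\BV^\psi_c$ and $\D^sz_j=\theta_j\D^su$, so that $\D^sz_j\to\chi_K\D^su$ in total variation. By \eqref{eq:lip}, used in $K$ and in $\Omega\setminus K$,
\begin{equation}\label{eq:cutS}
\sup_{s>0}\tfrac1s\big|\Sg(sz_j,\Omega)-\Sg(su,K)\big|\to0\qquad\text{as }j\to\infty .
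\end{equation}

\begin{lemma}\label{lem:a}
If {\rm(a)} holds, then so does \eqref{eq:goal}.
\end{lemma}
\begin{proof}
Since $q\le2$, Lemma~\ref{lem:R}(1) gives $R_\tau\le c\psi$ with $c$ independent of $\tau$. If $\alpha\in Z^\perp$ and $v\in V$ are fixed and $\tau$ is large, then
\begin{equation}\label{eq:pointwise}
R_\tau(\alpha+v)\le2\tau\|\alpha\|_\tau^2+2\tau\|v\|_\tau^2\le c\psi(\alpha)+c|v|^2/\tau .
\end{equation}
Let $z\in\BV^\psi_c$. For small $\delta$ the map $z-z*\eta_\delta$ belongs to $\BV^\psi_c$ and has the same singular part as $z$, hence also the same $\Sg$. Its absolutely continuous part is the sum of $\D^az-\D^az*\eta_\delta$ and the $V$-valued function $-\D^sz*\eta_\delta$. We apply \eqref{eq:linear} to this map and let $k\to\infty$ with $\delta$ fixed. By \eqref{eq:pointwise} and Fatou's lemma, with the majorant provided by $R_\tau\le c\psi$,
\[
\Sg(z,\Omega)\ge\sigma\big(\D^sz(\Omega)\big)-cC\int_\Omega\psi(\D^az-\D^az*\eta_\delta)\,dx .
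\]
The integral tends to zero with $\delta$. We conclude by taking $z=z_j$ and using \eqref{eq:cutS}.
\end{proof}

\begin{lemma}\label{lem:c}
Let $u\in\BV^\psi(\Omega)$ and let $K$ be a small compact set with $\Sg(su,K)\le s\Sg(u,K)$ for all $s\in(0,1)$. Then $\Sg(u,K)\ge\sigma(\D^su(K))$. In particular, {\rm(c)} implies \eqref{eq:goal}.
\end{lemma}
\begin{proof}
For fixed $\tau$ we have $R_\tau\le c_\tau\psi$, since $\psi(\zeta)\ge|\zeta|$ on $Z^\perp$. Hence $R_\tau(s\zeta)/s\le c_\tau\psi(\zeta)$ for $s\in(0,1)$, and $R_\tau(s\zeta)/s\to0$ as $s\to0$. We apply \eqref{eq:linear} to $sz_j$, divide by $s$, and let first $s\to0$ and then $k\to\infty$. This gives
\[
\liminf_{s\to0}\tfrac1s\Sg(sz_j,\Omega)\ge\sigma\big(\D^sz_j(\Omega)\big),
\]
and the first claim follows from \eqref{eq:cutS}.

If (c) holds, then multiplying recovery sequences by $s$ shows that $\F(su,B)\le(s+\epsilon)\F(u,B)+C|B|$ for open sets, and so for Borel sets. Taking singular parts and letting $\epsilon\to0$, we get $\Sg(su,\cdot)\le s\Sg(u,\cdot)$.
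\end{proof}

In case (b) we have $r=q$, $Z=\{0\}$ and $\BV^\psi(\Omega)\subset\BV(\Omega;\R^m)$. By Lemma~\ref{lem:limit}, $\psi(\Theta\xi)\le c\psi(\xi)$ when $\Theta$ has norm at most $1$; in particular $\Theta V\subset V$. Consequently, if $u,v\in\BV(\Omega;\R^m)$, $\G(u,\Omega)<\infty$ and $Dv=\Theta(x)Du$ for a Borel field of such matrices, then
\begin{equation}\label{eq:chain}
\G(v,B)\le c\,(|B|+\rho(u,B))\qquad\text{for Borel sets }B\subset\Omega .
\end{equation}
By the chain rule \cite[Theorems~3.96 and~3.99]{AFP}, this applies to $v=\Gamma(u)$ when $\Gamma$ is $C^1$ and $1$-Lipschitz. It also applies when a $1$-Lipschitz function $\gamma:\R\to\R$ acts on each component of $u$, and to $v=a\gamma(a\cdot u)$ with $|a|=1$. Indeed, for scalar $w$ the density of $D\gamma(w)$ with respect to $Dw$ is $\gamma'(\tilde w)$ outside $S_w$ and $(\gamma(w^+)-\gamma(w^-))/[w]$ on $J_w$.

\begin{lemma}\label{lem:b}
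If {\rm(b)} holds, then so does \eqref{eq:goal}.
\end{lemma}
\begin{proof}
We treat the Cantor part and the jump part separately.

\emph{The Cantor part.} By Lemma~\ref{lem:c} it suffices to show that $\Sg(su,\cdot)\le s\Sg(u,\cdot)$ in $\Omega\setminus S_u$ for $s\in(0,1)$. Let $a\in\R^m$ be a unit vector and $w:=a\cdot u$, and let $K\subset\Omega\setminus S_u$ be compact with $|K|=0$. For $j\in\mathbb N$ and $t\in[0,1]$ define
\[
I_{j,t}:=\{y\in\R\mid jy+t\in[0,s)+\mathbb Z\},\qquad\gamma_{j,t}(y):=\int_0^y\chi_{I_{j,t}}(y')\,dy' .
\]
Then $|\gamma_{j,t}(y)-sy|\le1/j$. The singular part of the derivative of $a\gamma_{j,t}(w)$ equals that of $aw$ in $K_{j,t}:=K\cap\{\tilde w\in I_{j,t}\}$ and vanishes in $K\setminus K_{j,t}$. By \eqref{eq:lip}, $\Sg(a\gamma_{j,t}(w),K)=\Sg(aw,K_{j,t})$. By Fubini's theorem, the mean of this quantity over $t$ is $s\Sg(aw,K)$. Choose $t_j$ for which it does not exceed its mean. For open $U$ with $K\subset U\subset\Omega$, lower semicontinuity and \eqref{eq:chain} give
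\[
\Sg(saw,K)\le\liminf_{j\to\infty}\F(a\gamma_{j,t_j}(w),U)\le s\Sg(aw,K)+c\,\big(|U|+\rho(u,U\setminus K)\big).
\]
Letting $U$ shrink to $K$, we conclude by inner regularity that $\Sg(saw,\cdot)\le s\Sg(aw,\cdot)$ in $\Omega\setminus S_u$.

By Alberti's theorem \cite{Alb}, $\frac{dD^su}{d|D^su|}=a(x)\otimes\nu(x)$ with unit vectors $a(x)$ and $\nu(x)$, for $|D^su|$-almost every $x$. Up to a $|D^su|$-null set, we can split a Borel set $B\subset\Omega\setminus S_u$ into finitely many Borel sets $B_i$ on which $|a(x)-a_i|\le\epsilon$ for constant unit vectors $a_i$. With $u_i:=a_i(a_i\cdot u)$ we have $|D^su-D^su_i|(B_i)\le\epsilon|D^su|(B_i)$. The previous paragraph applies to $u_i$, so \eqref{eq:lip} yields $\Sg(su,B)\le s\Sg(u,B)+c\epsilon|D^su|(B)$. We let $\epsilon\to0$.

\emph{The jump part.} We first prove that
\begin{equation}\label{eq:jump}
\Sg(z,J_z)\ge\sigma\big(D^jz(\Omega)\big)\qquad\text{for bounded }z\in\BV^\psi_c .
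\end{equation}
Fix $\beta,\Lambda>0$ and put $\delta:=\Lambda/\tau_k$. Let $\gamma(y):=\sgn(y)(|y|-\beta)_+$ act on each component, and define
\[
z^k:=\gamma(z-z*\eta_\delta),\qquad E_k:=\{|z-z*\eta_\delta|>\beta\}.
\]
Then $z^k\in\BV^\psi_c$ for large $k$. Since $\|z-z*\eta_\delta\|_1\le\delta|Dz|(\Omega)$, the numbers $\tau_k|E_k|$ are bounded. By the chain rule, $\nabla z^k=\alpha_k+v_k$ with
\[
\alpha_k:=\Theta_k(\nabla z-\nabla z*\eta_\delta),\qquad v_k:=-\Theta_k(D^sz*\eta_\delta),
\]
where $\Theta_k$ is diagonal, has entries in $\{0,1\}$ and vanishes outside $E_k$. Lemma~\ref{lem:R}(3) gives
\[
\int_\Omega R_{\tau_k}(\alpha_k)\,dx\le\epsilon^2\tau_k|E_k|+c\epsilon^{-q}\int_\Omega\psi(\nabla z-\nabla z*\eta_\delta)\,dx
\]
for every $\epsilon\in(0,1)$, so the left-hand side tends to zero. The function $v_k$ takes values in $V$, and $|v_k|\le c_z/\delta+|\nabla z|*\eta_\delta$ because $z$ is bounded. We distinguish which of the two summands is larger and use Lemma~\ref{lem:R}(2):
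\[
R_{\tau_k}(v_k)\le\frac{c_z}\Lambda|v_k|+c\,\chi_{E_k}\,(|\nabla z|*\eta_\delta) .
\]
Now $\|v_k\|_1\le|D^sz|(\Omega)$ and $|E_k|\to0$. By Lemma~\ref{lem:R}(4),
\begin{equation}\label{eq:Rjump}
\limsup_{k\to\infty}\int_\Omega R_{\tau_k}(\nabla z^k)\,dx\le\frac{c_z}\Lambda .
\end{equation}

At every point outside $S_z$ we have $z*\eta_\delta\to\tilde z$. Hence $|D^cz^k|(\Omega)\to0$ by the chain rule and dominated convergence. On $J_z$, each component of $[z^k]-[z]$ is bounded in modulus by $\min\{2\beta,|[z]|\}$. Thus
\[
\limsup_{k\to\infty}|D^sz^k-D^jz|(\Omega)\le c\int_{J_z}\min\{\beta,|[z]|\}\,d\mathcal H^{n-1},
\]
and the right-hand side tends to zero with $\beta$. We apply \eqref{eq:linear} to $z^k$ and use \eqref{eq:lip} and \eqref{eq:Rjump}. Letting $k\to\infty$, and then $\Lambda\to\infty$ and $\beta\to0$, we obtain \eqref{eq:jump}.

Finally, let $K\subset J_u$ be a small compact set on which $|u^\pm|\le N$, and let $u^N$ be the truncation of the components of $u$ at $\pm N$. Then $\chi_KD^su^N=\chi_KD^su$, so $\Sg(u^N,K)=\Sg(u,K)$. The cut-offs \eqref{eq:cut} of $u^N$ are bounded, since $b=0$, and their jump parts converge to $\chi_KD^su$. Hence \eqref{eq:jump} and \eqref{eq:cutS} give $\Sg(u,K)\ge\sigma(D^su(K))$. By inner regularity, \eqref{eq:goal} holds for all Borel subsets of $J_u$.
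\end{proof}

The main theorem now follows by combining these results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove $\Gamma$-convergence in $L^r$. The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $u_h\to u$ in $L^r(\Omega)$ with $\liminf\F_h(u_h,\Omega)<\infty$. We pass to a subsequence along which the lower limit is a limit and $\F$ is defined. Then $u\in\BV^\psi(\Omega)$ by Proposition~\ref{prop:domain}, and $\F(u,\Omega)\le\lim\F_h(u_h,\Omega)$.

Let $\Sigma$ be the set of linear functionals on $V$ which satisfy \eqref{eq:goal}. By Proposition~\ref{prop:linear} and Lemmas~\ref{lem:a}, \ref{lem:c} and~\ref{lem:b}, $\sup_{\sigma\in\Sigma}\sigma\ge\bar f^\infty$ on the unit sphere of $V$. The supremum is unchanged if $\Sigma$ is replaced by a countable dense subset $\Sigma_0$. Therefore
\[
\frac{d\Sg(u,\cdot)}{d|\D^su|}\ge\sup_{\sigma\in\Sigma_0}\sigma\Big(\frac{d\D^su}{d|\D^su|}\Big)\ge\bar f^\infty\Big(\frac{d\D^su}{d|\D^su|}\Big)\qquad|\D^su|\text{-almost everywhere}.
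\]
By Proposition~\ref{prop:structure}, $\F(u,\Omega)\ge\G(u,\Omega)$, which is the lower bound.

It remains to pass from $L^q$ to $L^1$ in case (b). We use a standard truncation argument, cf.\ \cite{BDV}. Let $\Gamma_R\in C^1(\R^m;\R^m)$ be $1$-Lipschitz, with $\Gamma_R(y)=y$ for $|y|\le R$ and $\Gamma_R(y)=0$ for $|y|\ge3R$. For $u\in\BV(\Omega;\R^m)$ let $\Omega_R$ be the set where $\tilde u$, or both of $u^\pm$, exist and have modulus less than $R$. These sets exhaust $\Omega$ up to a set which is null for $|Du|$ and for Lebesgue measure, and $D\Gamma_{R'}(u)=Du$ in $\Omega_R$ when $R'\ge R$. If $\G(u,\Omega)<\infty$, then $\limsup_{R\to\infty}\G(\Gamma_R(u),\Omega)\le\G(u,\Omega)$ by \eqref{eq:chain}. Since $\Gamma_R(u)\in L^q$ converges to $u$ in $L^1$, the upper bound follows.

Conversely, let $u_h\to u$ in $L^1$ and $\F_h(u_h,\Omega)\to l<\infty$. Then $u\in\BV$ by coercivity. For $R_i:=3^iR$, condition (b) gives
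\[
\F_h(\Gamma_{R_i}(u_h),\Omega)\le\F_h(u_h,\Omega)+c\,|\{|u_h|>R\}|+c\int_{\{R_i<|u_h|<R_{i+1}\}}\phi_h(x,\nabla u_h)\,dx .
\]
For some $i\in\{1,\dots,N\}$ and infinitely many $h$, the last two terms are at most $C/R+C/N$, with $C$ independent of $R$ and $N$. As $\Gamma_{R_i}(u_h)\to\Gamma_{R_i}(u)$ in $L^q$,
\[
\G(u,\Omega_R)\le\G(\Gamma_{R_i}(u),\Omega)\le l+C/R+C/N .
\]
We let $N,R\to\infty$.
\end{proof}

\section{Applications}\label{sect:appl}

The existence of affine limits follows by the method of Dal Maso and Modica \cite{DMM}. Since no Poincar\'e inequality is available, we add a constraint to the cell problem.

\begin{lemma}\label{lem:ergodic}
Let $f$ be a stationary integrand such that each $f(\omega,\cdot,\cdot)$ satisfies {\rm(H0)--(H2)} for some $\phi$, with $q$ and $L$ independent of $\omega$. Then, almost surely, $f(\omega,x/\epsilon_h,\xi)$ has the affine limit $\fhom$ for every sequence $\epsilon_h\to0^+$.
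\end{lemma}
\begin{proof}
Fix $\xi$. For $N\in\mathbb N\cup\{\infty\}$ and bounded open $A$ put
\[
\mu_N(\omega,A):=\inf\Big\{\int_Af(\omega,y,\xi+\nabla w)\,dy\,\Big|\,w\in X_c(A),\ \int_A|w|^r\,dy\le N|A|\Big\}.
\]
The competitors form a Borel subset of $W^{1,1}(A)$ and the integral is jointly measurable in $(\omega,w)$. Hence $\mu_N(\cdot,A)$ is measurable, by the measurable projection theorem. The process $\mu_N$ is stationary, it is subadditive under finite partitions up to null sets, and $0\le\mu_N(\omega,A)\le c_\xi|A|$. For such a process, the subadditive ergodic theorem \cite{AK}, in the form of \cite[Proposition~1]{DMM}, states that almost surely
\[
\lim_{t\to\infty}\frac{\mu_N(\omega,tT)}{|tT|}=m_N\qquad\text{for every cube }T,
\]
with a constant $m_N$. Taking expectations and using subadditivity, we see that $m_N=\inf_kk^{-n}\,\mathbb E\,\mu_N(\cdot,kQ)$. Thus $m_\infty=\fhom(\xi)$. Since $\mu_N$ decreases to $\mu_\infty$, exchanging the infima gives $m_N\to\fhom(\xi)$.

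After rescaling, the case $N=\infty$ is the lower bound in Definition~\ref{def:affine}. For finite $N$, the rescaled almost minimizers satisfy $\int_T|w_h|^r\,dx\le\epsilon_h^rN|T|$, and a diagonal argument in $N$ gives the optimal sequence. Almost surely this holds for all rational $\xi$. It extends to all $\xi$ by \eqref{eq:tri2}, which also shows that $\fhom$ is continuous.
\end{proof}

If $\phi$ is independent of $(\omega,y)$, then mollification and \eqref{eq:tri2} show that $X_c(kQ)$ can be replaced by $C_c^\infty(kQ)$ in \eqref{eq:fhom}.

To dispense with (H2) we pass to the quasi-convex envelope
\[
\mathcal Qf(x,\xi)=\inf_i\int_Qf(x,\xi+\nabla w_i(y))\,dy,
\]
where $(w_i)$ is $C^1$-dense in $C_c^\infty(Q;\R^m)$. It is rank-one convex and continuous in $\xi$ \cite[Theorems~5.3 and~6.9]{Dac}. The formula shows that it inherits measurability and stationarity from $f$. The first part of the next lemma is classical.

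\begin{lemma}\label{lem:Q}
Let $(f,\phi)$ satisfy {\rm(H0)} and {\rm(H1)}.
\begin{enumerate}
\item If $A$ is a bounded open set and $u\in W^{1,1}(A)$, then there exist $v_j\in C_c^\infty(A)$ converging uniformly to zero with
\[
\limsup_{j\to\infty}\int_Af(x,\nabla u+\nabla v_j)\,dx\le\int_A\mathcal Qf(x,\nabla u)\,dx .
\]
\item Suppose that every $\zeta$ is a sum of at most $L$ matrices $\zeta_i$ such that $\phi(x,\zeta_i)\le L\phi(x,\zeta)$ and $\mathcal Qf(x,\cdot)$ is convex in the direction $\zeta_i$. Then $(\mathcal Qf,\phi)$ satisfies {\rm(H0)--(H2)} with a constant depending only on $q$ and $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\phi$ is convex, $\mathcal Qf$ satisfies (H1). In (1) we may therefore assume that $\phi(x,\nabla u)$ is integrable. Then the functions $g_i(x):=\int_Qf(x,\nabla u(x)+\nabla w_i(y))\,dy$ are integrable, and $g:=\inf_ig_i=\mathcal Qf(x,\nabla u)$. By Lebesgue's differentiation theorem and Vitali's covering theorem, there are finitely many disjoint cubes $T_k=x_k+l_kQ\subset A$ and indices $i_k$ with
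\[
\sum_k\int_{T_k}g_{i_k}\,dx+\int_{A\setminus\bigcup T_k}f(x,\nabla u)\,dx\le\int_Ag\,dx+\epsilon .
\]
Extend $w_i$ periodically, and let $v_j(x):=\frac{l_k}jw_{i_k}(j\frac{x-x_k}{l_k})$ in $T_k$ and $v_j:=0$ elsewhere. The function $f(x,\nabla u(x)+\nabla w_i(y))$ is continuous and periodic in $y$ and has a majorant in $L^1(A)$. So the energy of $u+v_j$ converges to the left-hand side above, by the Riemann--Lebesgue lemma. A diagonal argument gives (1).

For (2), convexity in the direction $\zeta_1$ gives
\begin{align*}
\mathcal Qf(x,\xi+s\zeta_1)&\le(1-s)\mathcal Qf(x,\xi)+s\,\mathcal Qf(x,\xi+\zeta_1)\\
&\le\mathcal Qf(x,\xi)+cs\,(1+\phi(x,\xi)+\phi(x,\zeta)).
\end{align*}
We repeat this at $\xi+s\zeta_1$ in the direction $\zeta_2$, and so on.
\end{proof}

By (1), replacing $f$ by $\mathcal Qf$ changes neither $\fhom$ nor the $\Gamma$-limits of functionals defined on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
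The function $\phi(\omega,y,|\xi|)$ satisfies (H0) and (b). Splitting a matrix into its entries verifies the hypothesis of Lemma~\ref{lem:Q}(2), for a larger $L$. The claim follows from Lemma~\ref{lem:ergodic} and Theorem~\ref{thm:main}(b), applied to $\mathcal Qf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hencky}]
Take $X=W^{1,1}$, $q=2$ and $\phi(\xi):=|\xi^{\rm sym}|+(\tr\xi)^2$. Then (H0) and (H1) hold for a larger $L$. The envelope $\mathcal Qf$ is constant along skew-symmetric matrices, and hence convex along the symmetric products $a\odot a'$. The products with $a\perp a'$ span the trace-free symmetric matrices; fix a basis among them. Every $\zeta$ is the sum of its skew-symmetric part, the matrix $(\tr\zeta)e_1\otimes e_1$, and multiples of the basis elements with coefficients of modulus at most $c|\zeta^{\rm sym}|$. So Lemma~\ref{lem:Q}(2) applies.

Fix $1<r<\frac n{n-1}$. We check that $r$ is admissible. Split $K$ into finitely many Borel sets $K_i$ contained in balls $B_i\Subset U$. By Bogovski\u\i's theorem \cite{Bog}, every $g\in L^r(B_i)$ with mean zero is the divergence of a field in $W_0^{1,r}(B_i;\R^n)$ of norm at most $c\|g\|_r$. Let $b_i$ be such a field with
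\[
\Div b_i=-\chi_{K_i}\tr G+\frac1{|B_i|}\int_{K_i}\tr G\,dx\quad\text{in }B_i,
\]
and set $b[G]:=\sum_ib_i$. Then $\|b[G]\|_{W^{1,r}}+\|\tr(G+\nabla b[G])\|_\infty\le C\|G\|_r$, as required.

By Lemmas~\ref{lem:ergodic} and~\ref{lem:Q} and case (a) of Theorem~\ref{thm:main}, which we proved for admissible $r$, almost surely the functionals restricted to $W^{1,1}$ $\Gamma$-converge in $L^r(A)$ to $\G(\cdot,A)$ for every bounded Lipschitz open set $A$. Here $\bar f=\fhom$, and $\bar\phi=\phi$ by Jensen's inequality. Hence $\D u=Eu$ and $V$ consists of the trace-free symmetric matrices. The embedding $\BD(\Omega)\subset L^r(\Omega)$ is compact \cite[Theorems~II.2.2 and~II.2.4]{Temam}. In particular $\BV^\psi(\Omega)=U(\Omega)$, and the upper bound follows, since maps in $W^{1,1}$ with finite energy belong to $LU(\Omega)$.

For the lower bound, let $u_h\in LU(\Omega)$ have bounded energy and converge to $u$ in $L^1$. Then $u\in\BD(\Omega)$ and $u_h\to u$ in $L^r$. Let $A\Subset\Omega$ be a smooth open set. For fixed $h$, $e(u_h)*\eta_\delta\to e(u_h)$ in $L^\phi(A)$, so the energies in $A$ converge by Vitali's convergence theorem. We may thus replace $u_h$ in $A$ by smooth maps, and conclude that $\G(u,A)$ is at most the lower limit of the energies. Finally we let $A$ increase to $\Omega$.
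\end{proof}

We end by returning to \eqref{eq:model}. Let $Y:=\{x\in\Omega\mid p(x)=1\}$. As in \cite{BHHZ}, an exponent $p:\Omega\to[1,\infty)$ is \emph{strongly $\log$-H\"older continuous} if $|p(x)-p(y)|\log(e+\frac1{|x-y|})$ is bounded for $x,y\in\Omega$ and tends to zero with $|x-y|$, uniformly for $y\in Y$. The relaxation theorem proved in \cite{BHHZ} corresponds to $\phi(\xi)=|\xi|$ and $q=1$ in the following result.

\begin{corollary}\label{cor:px}
Let $\Omega$ be a bounded Lipschitz open set and $p$ be strongly $\log$-H\"older continuous. Let $(f,\phi)$ be independent of $x$ and satisfy {\rm(H0)--(H2)} and one of {\rm(a)--(c)}. Assume that $f$ is quasi-convex and $f(\xi)\ge\frac1L|\xi|-L$. Consider \eqref{eq:model} on any class of maps between $C^\infty(\overline\Omega;\R^m)$ and $W^{1,1}(\Omega;\R^m)$. Its lower semicontinuous envelope in $L^{qp(\cdot)}(\Omega;\R^m)$ equals
\[
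\int_\Omega f(\nabla u)^{p(x)}\,dx+\int_Yf^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|
\]
if $u\in\BV(\Omega;\R^m)$ and $|D^su|(\Omega\setminus Y)=0$, and it equals $\infty$ otherwise.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ergodic} and the remark after it, the constant sequence $f$ has the affine limit $f$ for $X=W^{1,1}$. Let $u_h\to u$ in $L^{qp(\cdot)}$ with energies converging to $l<\infty$. Then $u\in\BV$, and along a subsequence $f(\nabla u_h)\,dx$ converges weakly* to a measure $\mu$. Theorem~\ref{thm:main}, applied in smooth open subsets of $\Omega$, gives $\mu\ge\G(u,\cdot)$. The inequality $t^p\ge ps^{p-1}t-(p-1)s^p$ then yields
\[
l\ge\int_\Omega p\,s^{p-1}\,d\G(u,\cdot)-\int_\Omega(p-1)s^p\,dx
\]
for continuous $s:\Omega\to[\frac1j,j]$. By dominated convergence it holds for Borel functions with the same bounds. We take $s=j$ on a Lebesgue null set carrying $D^su$, and elsewhere we let $s$ be $f(\nabla u)$ truncated to $[\frac1j,j]$. The lower bound follows by monotone convergence as $j\to\infty$, since $pj^{p-1}$ equals $1$ in $Y$ and tends to $\infty$ outside $Y$.

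Suppose now that the claimed envelope is finite at $u$. We use the maps $u_\delta$ from the proof of Proposition~\ref{prop:upper}, which are smooth since $b=0$, and the splitting \eqref{eq:split}. For bounded $\log$-H\"older continuous exponents, mollifications with the kernels $\eta^i$ converge in norm \cite[Proposition~4.1.7 and Theorem~4.6.4]{DHHR}. Hence $u_\delta\to u$ and $G_\delta\to0$ in $L^{qp(\cdot)}$, and the right-hand side of
\[
\psi(\alpha_\delta)\le c\sum_i\psi(\nabla u)*\eta^i_\delta+c\,(1+|G_\delta|^q)
\]
converges in $L^{p(\cdot)}$. So $\psi(\alpha_\delta)^{p(x)}$ is equi-integrable. By Vitali's convergence theorem, the energy of $u_\delta$ outside $E_\delta=\{|v_\delta|>1\}$ tends to $\int_\Omega f(\nabla u)^{p(x)}\,dx$.

In $E_\delta$ we have $\dist(x,Y)\le c\delta$ and $|v_\delta|\le C\delta^{-n}$. As in \cite{BHHZ,HHLT}, strong $\log$-H\"older continuity implies that $(C\delta^{-n})^{p(x)-1}\to1$ uniformly there. By \eqref{eq:rec}, for small $\delta$,
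\[
f(\nabla u_\delta)^{p(x)}\le(1+\epsilon)\big(f^\infty(v_\delta)+\epsilon|v_\delta|\big)+c_\epsilon(1+\psi(\alpha_\delta))^{p(x)}\quad\text{in }E_\delta .
\]
We integrate over $E_\delta$, and let $\delta\to0$ and then $\epsilon\to0$. Since $|E_\delta|\to0$ and $\int_\Omega f^\infty(v_\delta)\,dx$ converges to the singular term, this proves the upper bound.
\end{proof}

\end{document}
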